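\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{\mathbb{Z}^d}
\newcommand{\tr}{\operatorname{tr}}

\title{Direct topological factorization for hom-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symbolic dynamics; direct factors; hom-shifts; periodic points; reflection positivity}
\subjclass[2020]{37B10, 37B51, 37B05}

\begin{document}

\begin{abstract}
A hom-shift is the space of graph homomorphisms from $\ZD$ to a finite graph. We show that a hom-shift which is direct prime in dimension one is direct prime in every dimension. In particular, the $q$-colored chessboard is direct prime for all $q\ge2$ and all $d$, and so are the hard-core shift and the hom-shifts of almost every graph. We also determine, up to periodic equivalence, all direct factors of the product of a full shift with a $q$-colored chessboard. These results contain Meyerovitch's theorems on full shifts and on the $3$-colored chessboard.

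Every hom-shift has a finite direct prime factorization. We construct a minimal $\ZZ$-subshift which has none, answering a question of Meyerovitch.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ways in which a multidimensional shift of finite type can split as a product. In dimension one, Lind \cite{Lind} showed that such a splitting is strongly constrained by the eigenvalues of a single matrix. No single matrix describes a higher-dimensional system. We show that, for a large class of systems, the problem can nevertheless be reduced to dimension one.

A \emph{$\ZD$-flow} is an action of $\ZD$ by homeomorphisms of a nonempty compact metrizable space. It is \emph{trivial} if the space is a point. When $X$ is topologically conjugate to $Y\times Z$, we call $Y$ and $Z$ \emph{direct factors} of $X$. The flow $X$ is \emph{direct prime} if in every such decomposition $Y$ or $Z$ is trivial. Two flows are \emph{periodically equivalent} if each finite-index subgroup of $\ZD$ fixes equally many points in both. We write $[n]^{\ZD}$ for the full shift on $n$ symbols.

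Throughout, $H$ is a finite undirected graph with at least one edge, with loops allowed, and $A$ is its $0$--$1$ adjacency matrix. The \emph{hom-shift} of $H$ (see \cite{CM}) is the shift of finite type (SFT)
$$X_H^d=\{x\in V(H)^{\ZD}: A(x_v,x_{v+e_i})=1\text{ for all }v\in\ZD,\ 1\le i\le d\}.$$
Full shifts are hom-shifts. The complete graph $K_q$ gives the \emph{$q$-colored chessboard} $C_q^d$, and an edge with a loop at one end gives the \emph{hard-core shift}.

The closest earlier work is that of Meyerovitch \cite{Mey}, whose statements we number as in the arXiv version. Building on one-dimensional results of Lind \cite{Lind} and Kari \cite{Kari}, he proved that the direct factors of $[n]^{\ZD}$ are periodically equivalent to full shifts \cite[Theorem 3.10]{Mey}. He also proved that $C_3^d$ is direct prime \cite[Theorem 4.2]{Mey}, using a height cocycle which is special to three colors. His result on Dyck shifts has since been extended to all alphabets by Kopra \cite{Kopra}. To our knowledge, direct primeness in dimension $d\ge2$ has not been established for any chessboard with $q\ge4$, or for the hard-core shift.

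The paper is organized as follows.

Section \ref{sec:sft} deals with periodic points of general $\ZD$-SFTs, and in particular with the powers of a prime that divide their number.

Section \ref{sec:hom} contains the reduction to dimension one. If $X_H^1$ is direct prime, then so is $X_H^d$ for every $d$ (Theorem \ref{thm:prime}). Under an arithmetic condition on $A$, one can also decide in dimension one whether a direct factor of $[n]^{\ZD}\times X_H^d$ is periodically equivalent to a full shift (Theorem \ref{thm:full}). The idea is that a direct factor, although it need not inherit the reflection symmetries of a hom-shift, does inherit the positivity of the eigenvalues of its transfer matrices. This bounds its number of periodic points from above. Divisibility gives a matching bound from below.

In Section \ref{sec:chess} we deduce that for all $q\ge2$ and $n,d\ge1$, the chessboard $C_q^d$ is direct prime, and every direct factor of $[n]^{\ZD}\times C_q^d$ is periodically equivalent to $[m]^{\ZD}$ or $[m]^{\ZD}\times C_q^d$ for some $m\mid n$. Theorem \ref{thm:chess} proves this for a class of graphs, and has both theorems of Meyerovitch quoted above as special cases. We then prove direct primeness for further families, including almost all graphs.

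Section \ref{sec:finite} shows that every hom-shift is a finite product of direct primes, and exhibits a $\ZZ$-subshift which is not. This answers \cite[Question 2.1]{Mey} in the negative.

\section{Periodic points for shifts of finite type}\label{sec:sft}

For a subgroup $K\le\ZD$, let $X^{(K)}$ be the set of points of $X$ fixed by $K$. A \emph{lattice} is a subgroup $L$ of finite index. We put
$$\|L\|=[\ZD:L],\qquad P_X(L)=|X^{(L)}|.$$
A \emph{box} is a lattice of the form $k_1\ZZ\times\dots\times k_d\ZZ$. It is \emph{even} if all $k_i$ are even. We identify $\ZZ^i$ with the span of $e_1,\dots,e_i$.

Direct factors of subshifts are subshifts, and direct factors of SFTs are SFTs \cite[Propositions 3.1 and 3.2]{Mey}. Let $X$ be a $\ZD$-SFT, let $K$ have rank $d-1$, and let $K+\ZZ w$ be a lattice. Then $(X^{(K)},\sigma^w)$ is a $\ZZ$-SFT, so it is presented by a nonnegative integer matrix (see \cite{LM}). Let $\Lambda_X(K,w)$ be the multiset of nonzero eigenvalues of this matrix. Then
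\begin{equation}\label{eq:trace}
P_X(K+\ZZ jw)=\sum_{\lambda\in\Lambda_X(K,w)}\lambda^j\qquad(j\ge1).
\end{equation}
We call this multiset the \emph{spectrum}. If $X^{(K)}$ is nonempty, the spectrum contains the spectral radius, which is positive.

A finite multiset of nonzero complex numbers is determined by its power sums. So the spectrum is well defined, and we have the identity of multisets
\begin{equation}\label{eq:tensor}
\Lambda_{Y\times Z}(K,w)=\{\alpha\beta:\alpha\in\Lambda_Y(K,w),\ \beta\in\Lambda_Z(K,w)\}.
\end{equation}
The use of \eqref{eq:tensor} to study direct factors is due to Lind \cite{Lind}. Passing to the subsystems $X^{(K)}$ in order to induct on $d$ is the method of \cite[Theorem 3.10]{Mey}.

\begin{lem}\label{lem:boxes}
Let $Z$ be a $\ZD$-SFT and $m$ a positive integer. If $P_Z(B)=m^{\|B\|}$ for every even box $B$, then $Z$ is periodically equivalent to $[m]^{\ZD}$.
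\end{lem}

\begin{proof}
Suppose that the count in \eqref{eq:trace} equals $\mu^j$, with $\mu>0$, for all multiples $j$ of some $N$. Then the $N$th powers of the eigenvalues form the multiset $\{\mu^N\}$. The spectrum therefore has one element, which is positive and hence equals $\mu$. So the count is $\mu^j$ for all $j$. This observation proves the case $d=1$.

Let $d>1$ and let $L$ be a lattice. Write $L=K+\ZZ w$, where $K=L\cap\ZZ^{d-1}$ and the last coordinate $k$ of $w$ is positive. Put $c=[\ZZ^{d-1}:K]$, so that $\|L\|=ck$. For even $N$, the $\ZZ^{d-1}$-SFT $Z^{(\ZZ Ne_d)}$ satisfies the hypothesis with $m^N$ in place of $m$. By induction, $P_Z(K+\ZZ Ne_d)=m^{Nc}$. If $2c\mid j$, then $K+\ZZ jw=K+\ZZ jke_d$, and so $P_Z(K+\ZZ jw)=m^{jck}$. By the observation, this also holds for $j=1$.
\end{proof}

For each prime $p$, fix an extension $\nu_p$ of the $p$-adic valuation to the algebraic numbers.

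\begin{lem}\label{lem:padic}
Let $\Lambda$ be a nonempty finite multiset of nonzero algebraic numbers, and put $a_j=\sum_{\lambda\in\Lambda}\lambda^j$. Then
$$\lim_{t\to\infty}\frac{\nu_p(a_{t!})}{t!}=\min_{\lambda\in\Lambda}\nu_p(\lambda)\le\nu_p(a_1).$$
\end{lem}

\begin{proof}
Work in a finite extension of $\mathbb Q_p$ containing $\Lambda$. Suppose that the minimum is attained $r$ times, and let $\lambda_0$ attain it. The units of the valuation ring form a profinite group, so $u^{t!}\to1$ for every unit $u$. Powers of an element of positive valuation tend to $0$. Hence $a_{t!}/\lambda_0^{t!}\to r\neq0$, and $\nu_p(a_{t!})=t!\,\nu_p(\lambda_0)+\nu_p(r)$ for large $t$. The last inequality is the ultrametric inequality.
\end{proof}

When $P_Y(L)>0$, set
$$s_p(Y,L)=\frac{\nu_p(P_Y(L))}{\|L\|}.$$
An upper bound for this quantity on one lattice can be carried over to arbitrarily large boxes.

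\begin{prop}\label{prop:padic}
Let $Y$ be a $\ZD$-SFT and $L$ a lattice with $P_Y(L)>0$. Let $S$ be a finite set of primes, $N\ge1$ and $\epsilon>0$. There is a box $B\subset L\cap N\ZD$ such that
$$s_p(Y,B)\le s_p(Y,L)+\epsilon\qquad\text{for all }p\in S.$$
\end{prop}

\begin{proof}
Choose $w_1,\dots,w_d$ so that $w_1,\dots,w_i$ is a basis of $L\cap\ZZ^i$ for each $i$, and the $i$th coordinate $k_i$ of $w_i$ is positive. We construct lattices $L=M_d\supset M_{d-1}\supset\dots\supset M_0$ such that $M_i$ has a basis
$$w_1,\dots,w_i,\ b_{i+1}e_{i+1},\dots,b_de_d,$$
with $b_{i+1},\dots,b_d$ divisible by $N$.

Given $M_i$, let $K$ be generated by these basis vectors other than $w_i$. Put $M_{i-1}=K+\ZZ jw_i$, where $j=t!$. By \eqref{eq:trace} and Lemma \ref{lem:padic}, for all large $t$ we have
$$s_p(Y,M_{i-1})\le s_p(Y,M_i)+\epsilon/d\qquad(p\in S).$$
Take $t$ so large that also $N\|L\|$ divides $j$. Then $j(w_i-k_ie_i)\in L\cap\ZZ^{i-1}\subset K$, so $M_{i-1}$ has the required form with $b_i=jk_i$. Finally, let $B=M_0$.
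\end{proof}

\section{Direct factorizations for hom-shifts}\label{sec:hom}

Put
$$\Delta=\{v\in\ZD:v_1+\dots+v_d=0\},\qquad L_j=\Delta+\ZZ je_1,\qquad D=L_2.$$
The \emph{diagonal} of a $\ZD$-SFT $X$ is the $\ZZ$-SFT $(X^{(\Delta)},\sigma^{e_1})$. The diagonal of $X_H^d$ is $X_H^1$. The points of $X_H^d$ fixed by $D$ are the two-valued checkerboard patterns, one for each entry $1$ of $A$. Thus $P_Z(D)\ge1$ for every direct factor $Z$ of $X_H^d$. Note also that $[n]^{\ZD}\times X_H^d$ is a hom-shift: its matrix is the tensor product of the $n\times n$ all-ones matrix with $A$.

We will prove the following two theorems.

\begin{thm}\label{thm:prime}
A direct factor $Z$ of $X_H^d$ with $P_Z(D)=1$ is trivial. Consequently, if $X_H^c$ is direct prime, then $X_H^d$ is direct prime for every $d\ge c$.
\end{thm}

\begin{thm}\label{thm:full}
Let $[n]^{\ZD}\times X_H^d\cong Y\times Z$. Suppose that the diagonal of $Z$ is periodically equivalent to $[m]^{\ZZ}$, and that there is no prime divisor of $m$ modulo which $A$ is nilpotent. Then $m\mid n$, and $Z$ and $Y$ are periodically equivalent to $[m]^{\ZD}$ and $[n/m]^{\ZD}\times X_H^d$ respectively.
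\end{thm}

\begin{lem}\label{lem:positive}
Let $Z$ be a direct factor of $X=X_H^d$. Let $w=2e_i$, or $w=e_i\pm e_j$ with $i\ne j$. Let $K\subset D$ be a subgroup of rank $d-1$ orthogonal to $w$. Then $\Lambda_Z(K,w)$ consists of positive real numbers. In particular,
\begin{equation}\label{eq:submult}
P_Z(K+\ZZ jkw)\le P_Z(K+\ZZ kw)^j\qquad(j,k\ge1).
\end{equation}
\end{lem}

\begin{proof}
Let $\tau(v)=2\langle v,w\rangle/\langle w,w\rangle$, which is $v_i$ or $v_i\pm v_j$ according to the choice of $w$. Consider the layers $\Pi_t=\{v\in\ZD:\tau(v)=t\}$. Every edge of the grid lies in one layer or joins consecutive layers.

Let $R_t$ be the finite set of $K$-periodic maps $\Pi_t\to V(H)$ which respect the edges within $\Pi_t$. Let $M_t$ be the $0$--$1$ matrix, indexed by $R_t\times R_{t+1}$, which records the pairs that respect the edges between the two layers. Since $\tau(w)=2$, translation by $w$ identifies $R_{t+2}$ with $R_t$, and
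$$P_X(K+\ZZ jw)=\tr\,(M_0M_1)^j .$$
The reflection $v\mapsto v+(1-\tau(v))w$ is an automorphism of the grid. It fixes $\Pi_1$ pointwise, and on $\Pi_0$ it agrees with translation by $w$. Therefore $M_1=M_0^{\mathsf T}$. The matrix $M_0M_1$ is positive semidefinite, so $\Lambda_X(K,w)$ consists of positive numbers.

Now write $X\cong Y\times Z$. As $K\subset D$, the set $Y^{(K)}$ is nonempty, so $\Lambda_Y(K,w)$ contains some $\rho>0$. By \eqref{eq:tensor}, $\rho\lambda\in\Lambda_X(K,w)$ for every $\lambda\in\Lambda_Z(K,w)$, and hence $\lambda>0$. Inequality \eqref{eq:submult} now reads $\sum\lambda^{jk}\le(\sum\lambda^k)^j$.
\end{proof}

For the hom-shift itself, bounds of the following kind are familiar from reflection positivity \cite{FILS} and from the transfer matrix method \cite{CW}. The point here is that they hold for each direct factor separately.

\begin{prop}\label{prop:upper}
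Let $Z$ be a direct factor of $X_H^d$, and let $B\subset B_0$ be even boxes. Then
$$P_Z(B)^{1/\|B\|}\le P_Z(B_0)^{1/\|B_0\|}\le P_Z(D)^{1/2}.$$
\end{prop}

\begin{proof}
For the first inequality, enlarge one side of the box at a time and apply \eqref{eq:submult} with $w=2e_i$. Every even box lies in $2\ZD$, so it remains to prove
\begin{equation}\label{eq:cube}
P_Z(2\ZD)\le P_Z(D)^{2^{d-1}}.
\end{equation}
For $d=1$ the two lattices coincide. For $d\ge2$, put
$$a=e_{d-1}+e_d,\qquad b=e_{d-1}-e_d,\qquad K_0=2\ZZ^{d-2},\qquad K=K_0+2\ZZ b.$$
The maps $\sigma^{a+b}$ and $\sigma^a$ have the same square on $Z^{(K)}$. So their spectra have the same multiset of squares, and thus the same multiset of absolute values. By Lemma \ref{lem:positive}, $\Lambda_Z(K,a)$ is positive. Since $K+\ZZ(a+b)=2\ZD$, we obtain
$$P_Z(2\ZD)=\sum_{\lambda\in\Lambda_Z(K,a+b)}\lambda\ \le\sum_{\lambda\in\Lambda_Z(K,a)}\lambda=P_Z(K_0+\ZZ a+2\ZZ b).$$
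Next apply \eqref{eq:submult} to the vector $b$ and the subgroup $K_0+\ZZ a$. This gives
\begin{equation}\label{eq:step}
P_Z(2\ZD)\le P_Z(K_0+\ZZ a+\ZZ b)^2=P_Z(2\ZZ^{d-1}+\ZZ b)^2.
\end{equation}
Restricting configurations to $\ZZ^{d-1}$ gives a conjugacy of $\ZZ^{d-1}$-flows
\begin{equation}\label{eq:lowerdim}
(X_H^d)^{(\ZZ b)}\cong X_H^{d-1}.
\end{equation}
Hence $Z^{(\ZZ b)}$ is a direct factor of $X_H^{d-1}$. Since $(D\cap\ZZ^{d-1})+\ZZ b=D$, induction on $d$ yields $P_Z(2\ZZ^{d-1}+\ZZ b)\le P_Z(D)^{2^{d-2}}$. Together with \eqref{eq:step}, this proves \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
We first recall the usual folding argument. Let $\varphi_k:\ZZ\to[-k,k]$ be the zigzag map of period $4k$, with steps $\pm1$, which is the identity on $[-k,k]$. For $x\in X_H^d$, the configuration $v\mapsto x_{(\varphi_k(v_1),\dots,\varphi_k(v_d))}$ belongs to $X_H^d$, is fixed by $4k\ZD$, and agrees with $x$ on $[-k,k]^d$. Thus the points fixed by some even box are dense in $X_H^d$, and hence in its factor $Z$.

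Suppose that $Z^{(D)}=\{z\}$. For each even box $B$ we have $z\in Z^{(B)}$, and $P_Z(B)\le1$ by Proposition \ref{prop:upper}. By density, $Z=\{z\}$.

For the second assertion, suppose that $X_H^{d-1}$ is direct prime and $X_H^d\cong Y\times Z$. By \eqref{eq:lowerdim}, one of $Y^{(\ZZ b)}$ and $Z^{(\ZZ b)}$ is a point, say the latter. As $b\in D$, we get $P_Z(D)=1$, so $Z$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
By assumption $P_Z(L_j)=m^j$, and so
$$P_Y(L_j)=(n/m)^j\tr A^j.$$
This is a positive integer when $j$ is even. Let $p$ be a prime dividing $m$. If all eigenvalues of $A$ had positive valuation, then its characteristic polynomial would be a monomial modulo $p$, and $A$ would be nilpotent modulo $p$. So the least valuation is $0$, and Lemma \ref{lem:padic} gives
$$\lim_{t\to\infty}s_p(Y,L_{t!})=\nu_p(n)-\nu_p(m).$$
The limit is nonnegative for each $p\mid m$, so $m\mid n$.

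Fix an even box $B_0$ and $\epsilon>0$. Apply Proposition \ref{prop:padic} to $L_{t!}$ with $t$ large. We obtain a box $B\subset B_0$ such that
$$s_p(Y,B)\le\nu_p(n)-\nu_p(m)+\epsilon\qquad\text{for all }p\mid m.$$
The product $P_Y(B)P_Z(B)$ is a positive multiple of $n^{\|B\|}$. Consequently
$$\nu_p(P_Z(B))\ge(\nu_p(m)-\epsilon)\|B\|\ge(1-\epsilon)\nu_p(m)\|B\|\qquad\text{for all }p\mid m.$$
Since $P_Z(B)$ is a positive integer, it is at least $m^{(1-\epsilon)\|B\|}$. By Proposition \ref{prop:upper},
$$m^{1-\epsilon}\le P_Z(B)^{1/\|B\|}\le P_Z(B_0)^{1/\|B_0\|}\le P_Z(D)^{1/2}=m.$$
Letting $\epsilon\to0$ gives $P_Z(B_0)=m^{\|B_0\|}$. By Lemma \ref{lem:boxes}, $P_Z(L)=m^{\|L\|}$ for every lattice $L$. Dividing, we find $P_Y(L)=(n/m)^{\|L\|}P_{X_H^d}(L)$.
\end{proof}

\begin{remark}
There is no such reduction for general SFTs. For $d\ge2$, let $W$ consist of the $x\in\{0,1\}^{\ZD}$ with $x_vx_{v+e_1-e_2}=0$ for all $v$. Then $W$ has positive entropy and a trivial diagonal. So $[2]^{\ZD}\times W$ is not direct prime, although its diagonal is.
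\end{remark}

Theorem \ref{thm:prime} holds for every graph, but we have not been able to remove the arithmetic condition from Theorem \ref{thm:full}.

\begin{question}
Suppose that the diagonal of a direct factor $Z$ of an arbitrary hom-shift is periodically equivalent to a full shift. Must the same be true of $Z$?
\end{question}

\section{Direct-primeness for the $q$-colored chessboard}\label{sec:chess}

\begin{thm}\label{thm:chess}
Suppose that there is no prime modulo which $A$ is nilpotent. Suppose also that $A$ has exactly one positive eigenvalue, counted with multiplicity, or that its rank is prime. Then for all $n,d\ge1$:
\begin{enumerate}
\item $X_H^d$ is direct prime.
\item If $[n]^{\ZD}\times X_H^d\cong Y\times Z$, then for some $m\mid n$ one of the two factors is periodically equivalent to $[m]^{\ZD}$, and the other to $[n/m]^{\ZD}\times X_H^d$.
\end{enumerate}
In particular, both conclusions hold for $C_q^d$ for every $q\ge2$, and for the hard-core shift.
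\end{thm}

When $H$ is a single loop, (2) is \cite[Theorem 3.10]{Mey}. When $H=K_3$, (1) is \cite[Theorem 4.2]{Mey}.

\begin{proof}
Consider a factorization as in (2), and let $\Lambda_Y$ and $\Lambda_Z$ be the spectra of the two diagonals. Their product, in the sense of \eqref{eq:tensor}, is the multiset of nonzero eigenvalues of $nA$. We claim that one of them has a single element. If the rank of $A$ is prime this is clear, since the rank equals $|\Lambda_Y||\Lambda_Z|$.

In the other case, let $\rho_Y\in\Lambda_Y$ and $\rho_Z\in\Lambda_Z$ be the spectral radii, and suppose that there are further members $\alpha\in\Lambda_Y$ and $\beta\in\Lambda_Z$. The positive eigenvalue of $nA$ is $\rho_Y\rho_Z$, so $\alpha\rho_Z$, $\rho_Y\beta$ and $\alpha\beta$ are all negative. But the first two conditions make $\alpha$ and $\beta$ negative, which contradicts the third. This proves the claim.

We may thus assume that $\Lambda_Z=\{m\}$, where $m=P_Z(L_1)$ is a positive integer. Theorem \ref{thm:full} gives (2). If $n=1$, then $m=1$, and $Z$ is trivial by Theorem \ref{thm:prime}. This gives (1).

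The eigenvalues of $K_q$ are $q-1$, once, and $-1$, with multiplicity $q-1$. Those of the hard-core graph are $(1\pm\sqrt5)/2$. In both cases exactly one eigenvalue is positive, and some eigenvalue is an algebraic unit, which rules out nilpotency modulo any prime.
\end{proof}

Our argument requires one of the two diagonals to have a one-element spectrum, so it leaves the following open.

\begin{question}
Is every direct factor of $C_{q_1}^d\times\dots\times C_{q_r}^d$, with all $q_i\ge3$, periodically equivalent to a product of some of the $C_{q_i}^d$?
\end{question}

\subsection{Direct-primeness for other graphs}
A \emph{Perron number} is a real algebraic integer, at least $1$, which exceeds the absolute values of its other conjugates. A Perron number greater than $1$ is \emph{irreducible} if it is not a product of two such numbers. Rational primes are examples. By Lind \cite{Lind}, a mixing $\ZZ$-SFT whose entropy is the logarithm of an irreducible Perron number is direct prime. Theorem \ref{thm:prime} lifts this criterion to all dimensions.

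\begin{cor}
Let $H$ be connected and not bipartite. If the spectral radius of $A$ is an irreducible Perron number, for instance if $H$ is regular of prime degree, then $X_H^d$ is direct prime for all $d\ge1$.
\end{cor}

The next result extends the case $H=K_3$ in another direction. It applies to all connected non-bipartite graphs without loops or $4$-cycles. The rigidity of rows used in the proof is a standard feature of such graphs; see \cite{Ch,CM}.

\begin{prop}
Let $H$ be connected and without loops. Suppose that $H$ has an odd cycle none of whose edges lies on a $4$-cycle. Then $X_H^d$ is direct prime for all $d\ge2$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:prime} we may take $d=2$. Let $X=X_H^2=Y\times Z$, let $(\gamma_i)_{i\in\ZZ/k\ZZ}$ be the cycle, and put $K=2k\ZZ e_1$.

Suppose that the row $r_i=\gamma_{i+s}$ is next to a row $r'$ in a point of $X$. The closed walk $r_i,r_{i+1},r'_{i+1},r'_i$ is not a $4$-cycle, so $r'_i=r_{i+1}$ or $r'_{i+1}=r_i$ for each $i$. Because $r_{i-1}\ne r_{i+1}$, the first alternative at $i$ forces the first alternative at $i-1$. Hence, if $r'$ is periodic, it is $r$ shifted by one step to the left or to the right.

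It follows that the points of $X^{(K)}$ whose rows are shifts of $\gamma$ form a clopen $\sigma^{e_2}$-invariant set $F$, conjugate to the shift of walks on a $k$-cycle. As $k$ is odd, $F$ is mixing. Its entropy is $\log2$, so it is direct prime.

The projections $F_Y$ and $F_Z$ of $F$ are mixing, and so is $F_Y\times F_Z$. Since $F$ is a nonempty clopen invariant subset of this product, $F=F_Y\times F_Z$. We may therefore assume that $F_Z=\{z\}$. Projections are open maps, so $z$ is isolated in $Z^{(K)}$. It is fixed by $e_2$. It is also fixed by $e_1-e_2$, because $F$ contains the point $(i,j)\mapsto\gamma_{i+j}$. Thus $z$ is an isolated fixed point of $Z^{(2\ZZ e_1)}$.

The rows of period two are the ordered pairs $(u,v)$ of adjacent vertices, and $(u,v)$ may be followed by any row $(v,v')$. As $H$ is connected, $X^{(2\ZZ e_1)}$ is transitive under $\sigma^{e_2}$. Its factor $Z^{(2\ZZ e_1)}$ is then transitive too, and so equals $\{z\}$. Hence $P_Z(D)=1$, and $Z$ is trivial by Theorem \ref{thm:prime}.
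\end{proof}

\begin{prop}
Let $H$ be a uniformly random graph without loops on $N$ labeled vertices. With probability tending to $1$ as $N\to\infty$, the shift $X_H^d$ is direct prime for all $d\ge1$.
\end{prop}

\begin{proof}
We use two known facts.
\begin{enumerate}
\item[(a)] With probability tending to $1$, the largest eigenvalue of $A$ is at least $N/3$, the others have absolute value at most $2\sqrt N$, and fewer than $N/4$ eigenvalues lie in $[-12,12]$. This follows from \cite{FK} and Wigner's semicircle law.
\item[(b)] Fix $M$ and finitely many non-isomorphic connected simple graphs, each with an edge. Their numbers of copies in $H$ are asymptotically independent and uniform modulo $M$ \cite{KK}.
\end{enumerate}

By Theorem \ref{thm:prime} it suffices to treat $d=1$. Assume the conclusion of (a), and let $X_H^1\cong Y\times Z$, with spectral radii $\rho_Y$ and $\rho_Z$. Any further members $\alpha\in\Lambda_Y$ and $\beta\in\Lambda_Z$ satisfy
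$$|\alpha\beta|=\frac{|\alpha\rho_Z|\,|\rho_Y\beta|}{\rho_Y\rho_Z}\le12.$$
If both spectra had at least two elements, these products would make up at least a quarter of the nonzero eigenvalues, contrary to (a). So we may assume $\Lambda_Z=\{m\}$. If $m=1$, then $Z$ is trivial by Theorem \ref{thm:prime}. Otherwise, for a prime $p\mid m$, the following event $E_p$ occurs: $p^2\mid\tr A^k$ for all $k\ge2$. We show that $\bigcup_pE_p$ has probability $o(1)$.

The number $e=\frac12\tr A^2$ of edges has a unimodal distribution whose atoms are $O(1/N)$. Hence $\Pr(p^2\mid e)\le p^{-2}+O(1/N)$, uniformly in $p$. Unless $e=0$, only primes $p\le N$ can occur, and there are $o(N)$ of them. For fixed $Q\ge2$ we conclude that $\Pr(\bigcup_{p>Q}E_p)\le1/Q+o(1)$.

Now fix $p\le Q$, and let $k>p$ be prime. Then $\tr A^k$ is $2k$ times the number of $k$-cycles, plus a fixed integer combination of the numbers of copies of connected graphs with an edge and fewer than $k$ vertices. Whatever the latter numbers are, at most half of the residues modulo $p^2$ of the number of $k$-cycles give $p^2\mid\tr A^k$. Applying (b) with $s$ different primes $k$, we get $\Pr(E_p)\le2^{-s}+o(1)$. Let $s\to\infty$, and then $Q\to\infty$.
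\end{proof}

\section{On the existence of finite direct prime factorizations}\label{sec:finite}

\begin{cor}
Every hom-shift is a finite product of direct prime SFTs. If $X_H^d$ is a product of $r$ nontrivial flows, then $r$ is at most the number of prime factors of $\tr A^2$, counted with multiplicity.
\end{cor}

\begin{proof}
If $X_H^d\cong Z_1\times\dots\times Z_r$ with every $Z_i$ nontrivial, then $\tr A^2=\prod_iP_{Z_i}(D)$, and each term is at least $2$ by Theorem \ref{thm:prime}. In a factorization with $r$ maximal, all factors are direct prime.
\end{proof}

The bound is attained by a product of $r$ hard-core shifts, for which $\tr A^2=3^r$. For general expansive flows, a finite factorization into direct primes need not exist.

\begin{thm}
There is a minimal subshift of $\{0,1\}^{\ZZ}$ which is not conjugate to a finite product of direct prime flows.
\end{thm}

The example has automorphisms of infinitely many prime orders. Toeplitz subshifts of a similar arithmetic form, with automorphisms of arbitrarily large finite order, were constructed by Dymek, Kasjan and Keller \cite{DKK}.

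\begin{proof}
Let $\ell_0<\ell_1<\cdots$ be the odd primes, let $\ZZ_2$ be the $2$-adic integers, and put
$$G=\ZZ_2\times\prod_{k\ge0}\ZZ/\ell_k\ZZ.$$
The integers embed diagonally as a dense subgroup. Write $g=(u,g_0,g_1,\dots)$ and $G^*=\{g:u\ne0\}$. For $g\in G^*$ put $\kappa(g)=\nu_2(u)$, and let $f(g)$ be $1$ if $g_{\kappa(g)}=0$, and $0$ otherwise. The function $f$ is locally constant on $G^*$, and it takes both values in every neighborhood of a point outside $G^*$. Define the compact set
$$X=\{(g,x)\in G\times\{0,1\}^{\ZZ}: x_i=f(g+i)\text{ whenever }g+i\in G^*\},$$
with the map $T(g,x)=(g+1,(x_{i+1})_{i\in\ZZ})$. Let $\pi:X\to G$ be the projection. For each $g$, at most one $i$ has $g+i\notin G^*$, so each fiber of $\pi$ has one or two points.

\smallskip
\emph{The flow $X$ is minimal.} The $g$ with $u\notin\ZZ$ are dense in $G$ and have one-point fibers. By the two properties of $f$ just noted, the union of these fibers is dense in $X$. A nonempty closed invariant subset of $X$ projects onto $G$, so it contains this union and equals $X$.

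\smallskip
\emph{The flow $X$ is a subshift.} We show that $(g,x)\mapsto x$ is injective. Suppose that $(g,x)$ and $(g+\delta,x)$ lie in $X$. Then $f(g+i)=f(g+\delta+i)$ for all but at most two $i$. By density and continuity, $f(h)=f(h+\delta)$ whenever both sides are defined. If $\delta\in G^*$, then $f$ is constant near $\delta$ and hence near $0$, which is false. So the $2$-adic coordinate of $\delta$ is zero. Given $k$, choose $h$ with $\kappa(h)=k$ and $h_k=0$. Then $f(h+\delta)=f(h)=1$, so $\delta_k=0$. Thus $\delta=0$.

\smallskip
\emph{Automorphisms.} If $\psi$ is an automorphism of $X$, then $\pi\circ\psi-\pi$ is continuous and invariant, hence a constant $c(\psi)\in G$. The map $c$ is a homomorphism. It is injective, because the union of the one-point fibers is dense. So any two automorphisms commute.

Let $t_k\in G$ have coordinate $1$ in $\ZZ/\ell_k\ZZ$ and $0$ elsewhere. Define $\phi_k(g,x)=(g+t_k,x')$, where
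$$x'_i=\begin{cases}f(g+t_k+i)&\text{if }g+i\in G^*\text{ and }\kappa(g+i)=k,\\ x_i&\text{otherwise.}\end{cases}$$
The set $\{\kappa=k\}$ is clopen in $G$, and translation by $t_k$ changes $f$ only on this set. Therefore $\phi_k$ is an automorphism of $X$, of order $\ell_k$.

\smallskip
\emph{Factorizations.} Any finite factorization of $X$ has an infinite factor $Y$. Write $X=Y\times F$. We show that $Y$ is not direct prime.

Both $Y$ and $F$ are subshifts, and it is classical that an infinite subshift has two distinct forward asymptotic points. If $F$ were infinite, $X$ would have four mutually asymptotic points. The rotation of $G$ preserves a metric, so these points would lie in one fiber of $\pi$, which is impossible. Hence $F$ is finite, and by minimality it is a single orbit, say of length $N$. Let $\psi$ act as the identity on $Y$ and as the shift on $F$. Then $\psi^N=\mathrm{id}$ and $Y=X/\langle\psi\rangle$.

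Choose $k$ with $\ell_k\nmid N$. Since $Nc(\psi)=0$, the coordinate of $c(\psi)$ in $\ZZ/\ell_k\ZZ$ vanishes. So the function $\chi(g,x)=g_k$ descends to $Y$. The automorphism $\phi=\phi_k$ commutes with $\psi$ and descends as well. On $Y$ we have
$$\chi\circ T=\chi\circ\phi=\chi+1,\qquad\phi^{\ell_k}=\mathrm{id}.$$
The map $y\mapsto(\chi(y),\phi^{-\chi(y)}y)$ is therefore a conjugacy from $Y$ onto the product of the rotation of $\ZZ/\ell_k\ZZ$ with the flow $(\chi^{-1}(0),T\phi^{-1})$. Since $Y$ is infinite, both factors are nontrivial.
\end{proof}

\end{document}
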